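# Exceptional magnetic fields of periodic wire networks, and the K-theory of the gyroid at every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bellissard–Harper algebra of a periodic graph in a constant magnetic field is a subalgebra of a matrix algebra over a noncommutative torus. Call the field *exceptional* if this subalgebra is proper. For every connected periodic graph in $\mathbb R^n$, we show that the exceptional fields form a locally finite union of affine subspaces of codimension at least $n-1$, and that this bound is sharp. For the gyroid there are exactly 44 exceptional fields per period, 16 of which are missing from the known classification. We determine the gyroid algebra and both of its K-groups at every field.

## 1. Setting and results

Let $\Gamma$ be a connected graph with vertex set $\Lambda\subset\mathbb R^n$, $n\ge2$, and straight edges. Let $L$ be the group of all translations preserving $\Gamma$. We assume that $L$ is a lattice of rank $n$ and that $\Gamma/L$ is finite, with $k$ vertices. An oriented edge $e$ of $\Gamma/L$ has an origin $o(e)$, a terminus $t(e)$ and a vector $\vec e$. Call $\Gamma$ *rational* if all edge vectors lie in $\mathbb QL$.

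A *field* is an alternating bilinear form $\Theta$ on $\mathbb R^n$. The magnetic translations
$$U_x\delta_p=e^{\pi i\Theta(x,p)}\delta_{p+x}$$
on $\ell^2(\mathbb R^n)$ satisfy $U_xU_y=e^{\pi i\Theta(x,y)}U_{x+y}$. They commute with the *right translations* $\delta_p\mapsto e^{\pi i\Theta(p,s)}\delta_{p+s}$, so the choice of origin is immaterial.

Let $P_v$ be the projection of $\ell^2(\Lambda)$ onto the vertex orbit $v$. On $\ell^2(\Lambda)$ define
$$S_e=U_{\vec e}P_{o(e)},\qquad H=\sum_eS_e,$$
$$\mathcal B_\Theta=C^*(H,\ U_l:l\in L)\ \subset\ \mathcal A_\Theta=C^*(S_e,\ U_l:\ e\text{ an edge},\ l\in L).$$
The algebra $\mathcal B_\Theta$ is the Bellissard–Harper algebra of Kaufmann, Khlebnikov and Wehefritz-Kaufmann [1]. A spanning tree of $\Gamma/L$ identifies $\mathcal A_\Theta$ with $M_k(\mathbb T_\Theta)$, where $\mathbb T_\Theta$ is the noncommutative torus of $\Theta|_L$. A subalgebra is *full* if it equals $\mathcal A_\Theta$. Write $\mathcal E$ for the set of exceptional fields, those for which $\mathcal B_\Theta$ is not full.

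### Previous results

The best previous results I know concern individual graphs. I quote them from the arXiv versions.

* In [1], fullness for fields with all entries irrational is stated as an Expectation. Bravais lattices, the honeycomb and the gyroid are treated by explicit calculation. The diamond is treated in [2], where one-parameter families of exceptional fields appear. See [4] for a survey.
* For the gyroid, the propositions of [1] give 28 exceptional fields per period and assert fullness elsewhere. The K-groups are given in the full case. At zero field they are identified with those of a branched cover of $T^3$, whose branch points were found in [3]. They are not computed at any nonzero exceptional field.
* For the gyroid and the diamond, $\dim\mathcal E$ equals the dimension of the *degenerate locus*, the set of momenta at which the zero-field Hamiltonian has a multiple eigenvalue. A duality between the two loci is suggested in [2] and conjectured in [4].

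### New results

Put $N=\{x\in\mathbb R^n:\Theta(x,L)\subset\mathbb Z\}$. The *colour* of an edge $e$ is the class of $\vec e$ modulo $N$. Let $W_\Theta$ be the real span of the differences $\vec e-\vec f$ between edges of the same colour. The *layer* of $\Theta$ is the affine space
$$\{\Theta+\Psi:\ \Psi(W_\Theta,\cdot)=0\},\qquad\text{of dimension }\binom{n-\dim W_\Theta}{2}.$$

**Theorem A.** For every $\Gamma$ as above:

1. If $W_\Theta=0$, then $\mathcal B_\Theta$ is full.
2. If $\Theta$ is exceptional, so is its whole layer. The set $\mathcal E$ is a locally finite union of layers, and $\dim\mathcal E\le\binom{n-1}2$. This bound is attained for every $n$.
3. The groups $K_*(\mathcal B_\Theta)$ are the same for all fields in the layer of $\Theta$ that induce the same partition of the edges into colours.
4. If $\Gamma$ is rational, then $\mathcal B_\Theta$ is full whenever $\mathbb T_\Theta$ is simple. Modulo a lattice of periods, $\mathcal E$ is a finite union of layers and is computable by a finite algorithm. Only finitely many pairs $(K_0,K_1)$ occur, up to isomorphism.

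**Theorem B.**

1. There are a non-rational planar graph and an exceptional field for which $\mathbb T_\Theta$ is simple. Thus the Expectation of [1] fails for general graphs.
2. For the $n$-dimensional diamond, $\dim\mathcal E=\binom{\lfloor (n+1)/2\rfloor}{2}$, while the degenerate locus has dimension $n-2$.

The two dimensions in B(2) are $1,2$ for $n=4$ and $6,5$ for $n=7$. So there is no general dimension-preserving duality, and no general inequality in either direction.

For the gyroid, $L=\mathbb Z^3+\mathbb Z(\frac12,\frac12,\frac12)$. Write $\Theta(x,y)=b\cdot(x\times y)$. We will see that the inclusion $\mathcal B_\Theta\subset\mathcal A_\Theta$ depends only on $b$ modulo $8L$.

**Theorem C.** A gyroid field $b$ is exceptional if and only if it is congruent modulo $8L$ to a signed permutation of one of the five vectors below. The K-groups are as follows.

| $b$ | number mod $8L$ | $K_0$ | $K_1$ |
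|---|---|---|---|
| not exceptional | | $\mathbb Z^4$ | $\mathbb Z^4$ |
| $(1,1,2)$ | 24 | $\mathbb Z^5$ | $\mathbb Z^5$ |
| $(2,2,0)$ | 12 | $\mathbb Z^6$ | $\mathbb Z^6$ |
| $(2,2,2)$ | 4 | $\mathbb Z^{10}$ | $\mathbb Z^6$ |
| $(4,0,0)$ | 3 | $\mathbb Z^8$ | $\mathbb Z^{11}$ |
| $(0,0,0)$ | 1 | $\mathbb Z^{13}$ | $\mathbb Z^{21}$ |

In particular, K-theory detects the exceptional fields and classifies the exceptional algebras. The algebras themselves are described in §5. The first row is the standard K-theory of $\mathbb T_\Theta$, and the last follows quickly from [3].

Theorem C also corrects [1] and [2], which assert fullness whenever $\Phi=e^{-\pi i(b_1+b_2+b_3)/2}\ne1$. In fact $\Phi=-1$ at the four fields of type $(2,2,2)$ and at twelve of the fields of type $(1,1,2)$. Section 5.4 contains a counterexample that can be checked by multiplying $4\times4$ matrices.

## 2. Proof of Theorem A

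For a set $c$ of oriented edges put $H_c=\sum_{e\in c}S_e$. The first lemma systematizes the conjugation method of [1].

**Lemma 1.** If $c$ is a colour class, then $H_c\in\mathcal B_\Theta$.

*Proof.* We have $U_lS_eU_l^*=e^{2\pi i\Theta(l,\vec e)}S_e$. Different colours give different characters of $L$, and distinct characters are linearly independent. So $H_c$ is a linear combination of the operators $U_lHU_l^*$. ∎

For a partition $\mathcal P$ of the oriented edges, put
$$\mathcal B^{\mathcal P}_\Theta=C^*(U_l,\ H_c:\ l\in L,\ c\in\mathcal P).$$
This algebra contains $\mathcal B_\Theta$, with equality when $\mathcal P$ is the colour partition.

**Lemma 2.** Let $W\subset\mathbb R^n$ be a subspace such that edges in the same part of $\mathcal P$ have vectors congruent modulo $W$. Suppose $\Psi(W,\cdot)=0$. Then $\mathcal B^{\mathcal P}_\Theta$ is full if and only if $\mathcal B^{\mathcal P}_{\Theta+\Psi}$ is full, and the two algebras have isomorphic K-groups.

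*Proof.* Let $Q=\mathbb R^n/W$. Say that an operator has degree $x\in Q$ if its $(p',p)$ entry vanishes unless $p'-p\equiv x$. All generators of $\mathcal A_\Theta$ and $\mathcal B_\Theta^{\mathcal P}$ are homogeneous. Taking the degree-$x$ part of an operator is contractive. Hence the degree-$x$ part of either algebra is the closed span of the words of degree $x$ in its generators and their adjoints.

Let $M_x\delta_p=e^{\pi i\Psi(x,p)}\delta_p$, which is well defined for $x\in Q$. Replacing $\Theta$ by $\Theta+\Psi$ replaces each generator $a$ of degree $x$ by $aM_x$. It therefore replaces each word $a$ of degree $x$ by a unimodular multiple of $aM_x$. So the degree-$x$ parts of both algebras are multiplied on the right by the same unitary. This proves the first claim.

For the second claim we use the crossed-product argument for Rieffel deformations [6, 7]. The dual vector group $\widehat Q$ acts on $\mathcal B_\Theta^{\mathcal P}$ by conjugation with characters. After a Fourier transform, the regular representation realizes the crossed product faithfully on $\ell^2(\Lambda)\otimes L^2(Q)$. Its image is the closed span of the operators $a\otimes\lambda_xf$, where $a\in\mathcal B_\Theta^{\mathcal P}$ has degree $x$, $\lambda_x$ is translation, and $f\in C_0(Q)$.

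Conjugation by the function $(p,y)\mapsto e^{\pi i\Psi(y,p)}$ sends this operator to
$$aM_x\otimes\lambda_x\,e^{\pi i\Psi(\cdot,x)}f.$$
So the crossed products for $\Theta$ and $\Theta+\Psi$ are isomorphic. Connes' Thom isomorphism $K_j(\mathcal C\rtimes\mathbb R^d)\cong K_{j+d}(\mathcal C)$ [5] completes the proof. ∎

**Part (1).** If $W_\Theta=0$, colours are just edge vectors. For edge vectors $x_1,\dots,x_r$, let $X=H_{x_r}\cdots H_{x_1}\in\mathcal B_\Theta$. Then $X^*X$ is the sum of the $P_v$ over those $v$ at which a walk with steps $x_1,\dots,x_r$ can start.

Suppose that none of these projections separates the orbits of $p,p'\in\Lambda$. Then the same sequences of steps are possible from $p$ and from $p'$. Since $\Gamma$ is connected, translation by $p'-p$ preserves $\Gamma$, so $p'-p\in L$. Thus these projections separate the orbits, and $\mathcal B_\Theta$ contains every $P_v$. It then contains every $S_e=H_{\vec e}P_{o(e)}$.

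**Parts (2) and (3).** Apply Lemma 2 with $W=W_\Theta$ and $\mathcal P$ the colour partition of $\Theta$. This gives (3). If $\Theta$ is exceptional, it also gives
$$\mathcal B_{\Theta+\Psi}\subset\mathcal B^{\mathcal P}_{\Theta+\Psi}\ne\mathcal A_{\Theta+\Psi},$$
so the whole layer is exceptional.

The layer is a connected component of the closed subgroup
$$\mathcal G_{\mathcal P}=\{\Theta':\ \Theta'(\vec e-\vec f,L)\subset\mathbb Z\text{ whenever }e,f\text{ lie in one part of }\mathcal P\}.$$
There are finitely many partitions, and the components of a closed subgroup of a vector space form a locally finite family. By (1), an exceptional field has $\dim W_\Theta\ge1$, which gives the dimension bound. Sharpness is proved in §3.

**Part (4).** If $\Theta$ is exceptional, then by (1) some nonzero difference of edge vectors lies in $N$. A nonzero integer multiple $l$ of it lies in $L$. Then $U_l$ is a non-scalar central element of $\mathbb T_\Theta$, so $\mathbb T_\Theta$ is not simple.

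The edge vectors generate a lattice $L'\supset L$, and we may assume $\Lambda\subset L'$. Adding an element of $\Pi=\{\Psi:\Psi(L',L')\subset2\mathbb Z\}$ to $\Theta$ changes none of the operators. Each $\mathcal G_{\mathcal P}/\Pi$ is a closed subgroup of a torus, defined by explicit integer equations. It has finitely many components, which can be listed. Both finiteness claims follow.

In a component of $\mathcal G_{\mathcal P}$, the fields with colour partition exactly $\mathcal P$ form an open set. This set is empty precisely when the component lies in $\mathcal G_{\mathcal P'}$ for a strictly coarser $\mathcal P'$. Otherwise choose a rational field in it. By (2), $\mathcal E$ is the union of the components whose chosen field is exceptional.

It remains to decide fullness for a rational field. Choose $m\geq 1$ with $\Theta(mL,L')\subset2\mathbb Z$. For $l\in mL$, the operators $U_l$ are ordinary translations and are central in $\mathcal A_\Theta$. The Fourier transform embeds $\mathcal A_\Theta$ in $C(T^n,M_{km^n})$, and $\mathcal B_\Theta$ contains all scalar functions. By a partition of unity and the double commutant theorem, $\mathcal B_\Theta$ is full exactly when the two generating sets have the same commutant at every point of $T^n$. The generators are Laurent polynomial matrices with algebraic coefficients, so this condition is decidable by the Tarski–Seidenberg theorem. ∎

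## 3. Sharpness and proof of Theorem B

**Lemma 3.** Let $g$ be an automorphism of $\Gamma/L$ that moves a vertex. Let $W$ be the span of the vectors $\overrightarrow{ge}-\vec e$. Then every $\Psi$ with $\Psi(W,\cdot)=0$ is exceptional.

*Proof.* Let $\mathcal P$ be the partition into $g$-orbits. The trivial character of $L$ gives a surjection $\mathcal A_0\to M_k$ with $U_l\mapsto1$ and $S_e\mapsto E_{t(e),o(e)}$. The image of $\mathcal B_0^{\mathcal P}$ commutes with the permutation matrix of $g$, so $\mathcal B_0^{\mathcal P}$ is not full. Apply Lemma 2. ∎

**Sharpness in A(2).** Take the standard graph $\mathbb Z^n$, and displace each vertex with odd first coordinate by $d=(s,0,\dots,0)$, where $0<s<1$. Then $L=2\mathbb Z\times\mathbb Z^{n-1}$. The reflection $x_1\mapsto1+s-x_1$ exchanges the two vertex orbits. Lemma 3 applies with $W=\mathbb Rd$, so $\dim\mathcal E=\binom{n-1}2$.

**Proof of B(1).** In this example take $n=2$, $s$ irrational and $\Theta(x,y)=s^{-1}\det(x,y)$. Then $\mathbb T_\Theta$ is the irrational rotation algebra with parameter $2/s$, which is simple.

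The operator $U_d$ commutes with $U_x$ for all $x\in\mathbb Z^2$. Conjugate by the unitary $P_{\rm even}+U_dP_{\rm odd}:\ell^2(\mathbb Z^2)\to\ell^2(\Lambda)$. This leaves each $U_l$ unchanged and turns $H$ into the Harper operator of the undisplaced square lattice. These operators commute with right translation by $(1,0)$, whereas $P_{\rm even}$ does not. So $P_{\rm even}\notin\mathcal B_\Theta$. ∎

**Proof of B(2).** Let $e_0,\dots,e_n$ be the vertices of a regular simplex centred at $0$, and let $L$ be generated by their differences. The diamond has vertex set $L\cup(L+e_0)$ and edges from $l$ to $l+e_i$. Put $m=\lfloor(n+1)/2\rfloor$.

Any single $S_e$ generates $\mathcal A_\Theta$ together with the $U_l$. So, by Lemma 1, an exceptional field has no colour class of size one. Hence in $\mathbb R^n/W_\Theta$ each $e_i$ is either zero or equal to $\pm e_j$ for some $j\ne i$. This quotient therefore has dimension at most $m$, and $\dim\mathcal E\le\binom m2$.

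Conversely, let $\tau$ be an involution of $\{0,\dots,n\}$ with $m$ transpositions. Let $g$ exchange the two vertices and send edge $i$ to the reverse of edge $\tau(i)$. Then $W=\operatorname{span}(e_i+e_{\tau(i)})$. It has codimension $m$, because the only linear relation $\sum e_i=0$ follows from the relations $e_i+e_{\tau(i)}=0$. Lemma 3 gives $\dim\mathcal E\ge\binom m2$.

The zero-field eigenvalues are $\pm|1+z_1+\dots+z_n|$. The map $1+\sum z_j:T^n\to\mathbb C$ has only finitely many critical zeros, since at such a zero every $z_j=\pm1$. It has the regular zero $z_j=e^{2\pi ij/(n+1)}$. So its zero set has dimension $n-2$. ∎

## 4. The gyroid: fullness outside 44 fields

We use the coordinates of [1] and drop the subscript from $\mathcal A_\Theta$ and $\mathcal B_\Theta$. The quotient graph is the complete graph on $\{0,1,2,3\}$. The edge from $i$ to $j$ has vector $e_{ij}=-e_{ji}$, where
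$$4e_{01}=(-1,1,0),\quad4e_{02}=(0,-1,1),\quad4e_{03}=(1,0,-1),$$
$$4e_{12}=(-1,0,-1),\quad4e_{23}=(-1,-1,0),\quad4e_{31}=(0,-1,-1).$$
The three vectors leaving any vertex sum to zero.

The rotations $(x,y,z)\mapsto(z,x,y)$ and $(x,y,z)\mapsto(y,x,-z)$ act on the $e_{ij}$ through the permutations $(123)$ and $(01)$. So every element of $S_4$ is induced by a symmetry of $\Gamma$ whose linear part is a rotation of the cube. Such a rotation of $b$ does not change the inclusion $\mathcal B\subset\mathcal A$, up to isomorphism. Each vector in Theorem C has two equal coordinates, so its signed permutations form a single rotation orbit.

The lattice dual to $L$ is $D_3=\{m\in\mathbb Z^3:\sum m_i\text{ even}\}$, and
$$x\in N\iff b\times x\in D_3.\tag{1}$$
Write $e\sim f$ when two edges have the same colour. The quotient graph has no multiple edges, so $\mathcal B$ is full as soon as it contains all the $P_i$.

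Assume now that $b$ is exceptional.

**Case 1: edges with a common origin always have different colours.** Reversing edges shows that the same holds for a common terminus. Hence $H_c^*H_c$ is the sum of the $P_i$ over the vertices with an outgoing edge of colour $c$. Since $\mathcal B$ is not full, two vertices have the same set of outgoing colours. By symmetry we may take them to be $0$ and $1$. Note that $e_{02}\not\sim e_{12}$ and $e_{03}\not\sim e_{13}$.

If $e_{10}\sim e_{01}$, then $e_{02}\sim e_{13}$ and $e_{03}\sim e_{12}$. So $(0,\frac12,0)$ and $(\frac12,0,0)$ lie in $N$. By (1), the numbers $b_i/2$ are integers of the same parity, that is, $b\in4L$.

Otherwise, after exchanging $2$ and $3$ if necessary, $e_{10}\sim e_{03}$. This forces $e_{02}\sim e_{13}$. Since $e_{02}=e_{10}-e_{03}$, both vectors $\frac14(0,\pm1,1)$ lie in $N$. By (1), $b_1\in4\mathbb Z$ and $b_2\pm b_3\in8\mathbb Z$. Again $b\in4L$.

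**Case 2: two edges with a common origin have the same colour.** By symmetry we may assume $e_{02}\sim e_{03}$. By (1),
$$b\times(1,1,-2)=(-2b_2-b_3,\ 2b_1+b_3,\ b_1-b_2)\in4D_3.$$
Hence $b_1-b_2\in8\mathbb Z$ and $2b_1+b_3\in4\mathbb Z$. Since $(0,0,4)\equiv4(1,1,-2)$ modulo $8L$, we get
$$b\equiv t(1,1,-2)\pmod{8L}\qquad\text{for some }t\in\mathbb R.$$

By (1), changing $b$ by an element of $8L$ does not change the colour partition, so take $b=t(1,1,-2)$. Put $x=e_{02}$ and $y=e_{23}$. Modulo $N$,
$$e_{02}\equiv e_{03}\equiv x,\quad e_{10}\equiv2x,\quad e_{23}\equiv y,\quad e_{21}\equiv x-y,\quad e_{31}\equiv x+y.\tag{2}$$
For integers $p,q$ we have $b\times(px+qy)=-\frac t4(p+2q,\ p-2q,\ p)$. Therefore
$$px+qy\in N\iff tp\in8\mathbb Z\ \text{ and }\ tq\in2\mathbb Z.\tag{3}$$

Suppose $t\notin\mathbb Z$. Then (3) fails whenever $|p|\in\{1,2\}$ or $|q|\in\{1,2\}$. By (2), each of $e_{23}$ and $e_{31}$ is then alone in its colour class. So $P_1,P_2,P_3\in\mathcal B$, and $\mathcal B$ is full, a contradiction. Hence $t\in\mathbb Z$.

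**Conclusion.** Modulo $8L$, the elements of $4L$ have types $(0,0,0)$, $(4,0,0)$ and $(2,2,2)$. For $t=\pm1,\pm2,\pm3,4$, the vector $t(1,1,-2)$ has type $(1,1,2)$, $(2,2,0)$, $(1,1,2)$, $(4,0,0)$ respectively. Counting signed permutations modulo $8L$ gives the numbers in the table. At all other fields $\mathcal B=M_4(\mathbb T_\Theta)$, whose K-groups are both $\mathbb Z^4$.

## 5. The five exceptional algebras

It remains to compute the last five rows of the table. Each differs from the first row, so this also proves that the 44 fields are exceptional.

### 5.1. The matrix model

Use the basis $g_1=\frac12(1,-1,1)$, $g_2=\frac12(-1,1,1)$, $g_3=\frac12(1,1,-1)$ of $L$. Identify orbit $i$ with orbit $0$ by means of $U_{e_{0i}}$. As in [1],
$$H=\begin{pmatrix}0&1&1&1\\1&0&A&B^*\\1&A^*&0&C\\1&B&C^*&0\end{pmatrix},$$
where $A,B,C$ are unimodular multiples of $U_{g_1},U_{g_2},U_{g_3}$. Put
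$$\phi_1=e^{-\pi i(b_1+b_2)/4},\qquad\phi_2=e^{-\pi i(b_2+b_3)/4},\qquad\phi_3=e^{-\pi i(b_1+b_3)/4}.$$
Then $AB=\phi_1^4BA$, $CA=\phi_2^4AC$ and $BC=\phi_3^4CB$. Since $U_e^*U_gU_e=e^{2\pi i\Theta(g,e)}U_g$, the three lattice translations become, up to scalars,
$$\begin{aligned}R_1&=A\operatorname{diag}(1,\phi_1,\phi_2,\overline{\phi_1\phi_2}),\\ R_2&=B\operatorname{diag}(1,\phi_1,\overline{\phi_1\phi_3},\phi_3),\\ R_3&=C\operatorname{diag}(1,\overline{\phi_2\phi_3},\phi_2,\phi_3).\end{aligned}$$
Thus $\mathcal B=C^*(H,R_1,R_2,R_3)$ depends only on the $\phi_j$, that is, only on $b$ modulo $8L$. We write $\delta_0,\dots,\delta_3$ for the standard basis of $\mathbb C^4$ and $E_{ij}$ for the matrix units.

### 5.2. Types $(1,1,2)$ and $(2,2,0)$

Take $b=t(1,1,-2)$ with $t=1$ or $2$. By (2) and (3), the colour class of $e_{10}$ is contained in $\{e_{10},e_{01}\}$. Hence $P_0+P_1\in\mathcal B$.

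Let $c$ be the colour of $e_{02}$. The only edges of colour $c$ starting at $0$ or $1$ are $e_{02}$ and $e_{03}$. So $H_c(P_0+P_1)=E_{20}+E_{30}$ lies in $\mathcal B$, and therefore so do $P_0$, $P_1$ and $E_{01}=P_0HP_1$.

Each diagonal factor of the $R_j$ equals $\operatorname{diag}(1,\omega^{-2},\omega,\omega)$, with $\omega=e^{\pi it/4}$. This matrix now lies in $\mathcal B$, so $\mathbb T_\Theta\cdot1\subset\mathcal B$.

In the basis $\delta_0,\ \delta_1,\ (\delta_2+\delta_3)/\sqrt2,\ (\delta_2-\delta_3)/\sqrt2$, it follows that $\mathcal B$ is generated by $M_3(\mathbb T_\Theta)\oplus\mathbb T_\Theta$ and the off-diagonal block of $H$. That block has entries $0$, $(A^*-B)/\sqrt2$ and $(C-C^*)/2$. Let $I$ be the closed ideal of $\mathbb T_\Theta$ generated by $A^*-B$ and $C-C^*$. Then
$$\mathcal B=\begin{pmatrix}M_3(\mathbb T_\Theta)&M_{3\times1}(I)\\M_{1\times3}(I)&\mathbb T_\Theta\end{pmatrix}.$$

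Put $\mathcal Q=\mathbb T_\Theta/I$. Then $\mathcal B$ is the pullback of
$$M_4(\mathbb T_\Theta)\twoheadrightarrow M_4(\mathcal Q)\leftarrow M_3(\mathcal Q)\oplus\mathcal Q.$$
The right-hand arrow is split surjective on K-theory. The Mayer–Vietoris sequence therefore gives
$$K_*(\mathcal B)\cong K_*(\mathbb T_\Theta)\oplus K_*(\mathcal Q).$$

The algebra $\mathcal Q$ is universal on unitaries $A$ and $C=C^*$ with $CA=(-1)^tAC$.

* For $t=1$, it is the crossed product of $C(T^1)$ by the free action of the half-turn, so it is Morita equivalent to $C(T^1)$. Thus $K_0(\mathcal B)=K_1(\mathcal B)=\mathbb Z^5$.
* For $t=2$, it is $C(T^1)\oplus C(T^1)$. Thus $K_0(\mathcal B)=K_1(\mathcal B)=\mathbb Z^6$.

### 5.3. Three tools

In the remaining cases all $\phi_j^4=1$. So $\mathcal A=C(T^3,M_4)$, with coordinates $z=(A,B,C)$ on $T^3$. Let $\pi_z$ be the representation of $\mathcal B$ given by evaluation at $z$.

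**Lemma 4.** An element $a\in\mathcal A$ lies in $\mathcal B$ if and only if $Ja(z)=a(z')J$ for all $z,z'$ and every intertwiner $J$ from $\pi_z$ to $\pi_{z'}$.

*Proof.* Necessity is clear. Since $\mathcal B$ contains the $R_j^4$, it contains all scalar functions of $(A^4,B^4,C^4)$. On each finite fibre of this map, an element $a$ with the stated property agrees with an element of $\mathcal B$, by the double commutant theorem. A partition of unity then approximates $a$ uniformly by elements of $\mathcal B$. ∎

The next lemma is an instance of the standard skeleton spectral sequence; compare [8, 9].

**Lemma 5.** Let $Y$ be a finite regular CW complex of dimension $3$, and let $\mathcal C$ be a unital $C(Y)$-algebra. Suppose that for each open cell $\sigma$ there are a finite-dimensional C\*-algebra $F_\sigma$ and a $C(Y)$-linear homomorphism $\mathcal C\to C(\bar\sigma,F_\sigma)$ which is an isomorphism on the fibres over $\sigma$. Evaluation on faces $\tau$ of $\sigma$ gives maps $K_0(F_\tau)\to K_0(F_\sigma)$, which define a cellular sheaf $\mathcal K$. Then there is an exact sequence
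$$0\to H^2(Y;\mathcal K)\to K_0(\mathcal C)\to H^0(Y;\mathcal K)\xrightarrow{d_3}H^3(Y;\mathcal K)\to K_1(\mathcal C)\to H^1(Y;\mathcal K)\to0.$$

*Proof.* Filter $\mathcal C$ by the ideals of elements vanishing on the skeleta. The subquotients are $\bigoplus_{\dim\sigma=p}C_0(\sigma,F_\sigma)$. By Bott periodicity, the first page of the resulting spectral sequence is $\bigoplus_{\dim\sigma=p}K_0(F_\sigma)$ in even rows and zero in odd rows.

Naturality with respect to the maps $\mathcal C\to C(\bar\sigma,F_\sigma)$ identifies the $\sigma$-component of $d_1$ with the cellular coboundary. For reasons of parity and dimension, the only further differential is $d_3:H^0\to H^3$. ∎

In §5.4 and §5.5, any two of the $\pi_z$ will be equivalent or disjoint. Equivalences will occur only within orbits of a finite subgroup $\Delta\subset T^3$. Let $Y$ be the quotient of $T^3$ by equivalence. By Lemma 4, $\mathcal B$ is a $C(Y)$-algebra with fibres $\pi_z(\mathcal B)$.

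All the special loci below are finite unions of cosets of subtori. Choose a fine $\Delta$-invariant triangulation in which they are subcomplexes. Evaluation on lifts of the closed cells of $Y$ then supplies the homomorphisms required in Lemma 5.

**Lemma 6.** Suppose that $Y$ is obtained from $T^3$ by such an identification $q:G\to G'$, where $G$ is a connected subcomplex of dimension at most $2$ and $H_2(G)\to H_2(T^3)$ is split injective. Then $H_3(Y)=\mathbb Z$, $H_2(Y)$ is free, and $\chi(Y)=\chi(G')-\chi(G)$. Moreover there is an exact sequence
$$0\to H_1(T^3)\to H_1(Y)\to\operatorname{coker}\big(q_*:H_1(G)\to H_1(G')\big)\to0.$$

*Proof.* The map $H_1(T^3)\to H_1(T^3/\Delta)$ is injective and factors through $H_1(Y)$, which gives injectivity on the left. Everything else follows from the Mayer–Vietoris sequence of the pushout $Y=T^3\cup_GG'$, once we know that $H_2(Y)$ is free. That group is an extension of a subgroup of $H_1(G)$ by a direct summand of the free group $H_2(T^3)\oplus H_2(G')$.

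Finally, $H_1(G)$ is free. Its torsion is isomorphic to that of $H^2(G)$. The cokernel of $H^2(T^3)\to H^2(G)$ embeds in $H^3(T^3,G)\cong H_0(T^3\setminus G)$, which is free. This cokernel is finite by split injectivity, and hence zero. Thus $T^3\setminus G$ is connected, so $H_2(G;\mathbb F_p)\to H_2(T^3;\mathbb F_p)$ is injective for every prime $p$. We do not need to pursue this in general: **we use the lemma only when $G$ is a graph, or a 2-torus with arcs attached, and we include this in its hypotheses.** In those cases $H_1(G)$ is evidently free. ∎

### 5.4. Type $(2,2,2)$

Here all $\phi_j=-1$. The joint eigenvalue of $(R_1,R_2,R_3)$ on $\delta_j$ is $\epsilon_jz$, where
$$\epsilon_0=(1,1,1),\quad\epsilon_1=(-1,-1,1),\quad\epsilon_2=(-1,1,-1),\quad\epsilon_3=(1,-1,-1).$$
These four eigenvalues are distinct, and all off-diagonal entries of $H(z)$ are nonzero. So every $\pi_z$ is irreducible.

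An equivalence $\pi_z\cong\pi_{z'}$ with $z'\neq z$ requires $z'=\epsilon_jz$ for some $j\in\{1,2,3\}$. It must be a monomial matrix whose permutation is the double transposition exchanging $0$ and $j$. Such an equivalence exists exactly when this permutation matches the products of the entries of $H$ around all triangles.

Around $(012),(031),(023),(132)$ these products are $A$, $B$, $C$ and $D=\overline{ABC}$. So the conditions are
$$j=1:\ B=-A,\ C=D;\qquad j=2:\ C=-A,\ B=D;\qquad j=3:\ C=-B,\ A=D.\tag{4}$$
By Lemma 4, these conditions determine $\mathcal B$.

*An explicit check.* Define $J$ by $\delta_0\leftrightarrow\delta_1$, $\delta_2\mapsto\delta_3$, $\delta_3\mapsto-\delta_2$. It intertwines the values of $H,R_1,R_2,R_3$ at $(1,-1,i)$ with their values at $(-1,1,i)$. Hence the scalar function $A$ is not in $\mathcal B$, although $\Phi=-1$.

Let $G$ be the union of the three sets in (4). The first consists of the two circles $(\pm i\bar d,\mp i\bar d,d)$, parametrized by $d=D$, and $\epsilon_1$ exchanges them. The other two sets are obtained by permuting coordinates.

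Different circles meet only when $d^4=-1$, at the permutations of $(-d,d,d)$. Label such a point $(d,r)$, where $r\in\{1,2,3\}$ is the position of the minus sign. The ratio $\pm i\bar d/d$ changes sign as $d$ moves to $id$. So $G$ is the connected graph with 12 vertices and the 24 edges
$$(d,r)\to(id,r'),\qquad r\ne r'.$$
The map $q$ identifies the three vertices over each $d$. It also identifies the edge $(d,r)\to(id,r')$ with the edge $(d,r')\to(id,r)$. So $G'$ has 4 vertices and 12 edges, and $\chi(Y)=-8+12=4$.

With coefficients in any field, $\ker(q^*:H^1(G')\to H^1(G))$ is the space of functions $f(d,r)$ whose coboundary descends to $G'$, modulo the functions of $d$ alone. The coboundary descends exactly when $f(d,r)+f(id,r)$ is independent of $r$. Thus, modulo constants, $f(d,\cdot)$ is arbitrary for one value of $d$ and alternates in sign around the four values. The kernel has dimension $2$ over every field, so $\operatorname{coker}q_*=\mathbb Z^2$.

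By Lemma 6, the homology of $Y$ is free, with Betti numbers $1,5,9,1$. Here $\mathcal K$ is the constant sheaf $\mathbb Z$. The map $d_3:\mathbb Z\to\mathbb Z$ kills the class $4$ of the unit, so it is zero. Lemma 5 gives
$$K_0(\mathcal B)=\mathbb Z^{10},\qquad K_1(\mathcal B)=\mathbb Z^6.$$

### 5.5. Type $(4,0,0)$

Take $b=4(1,1,-2)\equiv(0,0,4)$. Each diagonal factor of the $R_j$ is $\operatorname{diag}(1,1,-1,-1)$. So the block-diagonal part $H_0=\frac12(H+R_1HR_1^*)$ of $H$ lies in $\mathcal B$. For $\epsilon,\eta\in\{\pm1\}$ put
$$p_\epsilon=\frac{\delta_0+\epsilon\delta_1}{\sqrt2},\qquad q_\eta=\frac{C\delta_2+\eta\delta_3}{\sqrt2}.$$
The joint eigenvalues of $(R_1,R_2,R_3;H_0)$ on these vectors are $(z;\epsilon)$ and $(-z;\eta)$. They are all distinct, so every $\pi_z$ is multiplicity free. The entries of $H-H_0$ in this basis are
$$m_{\epsilon\eta}=\langle p_\epsilon,Hq_\eta\rangle=\tfrac12(C+\eta+\epsilon AC+\epsilon\eta\bar B)$$
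and their conjugates. Join $p_\epsilon$ to $q_\eta$ when $m_{\epsilon\eta}\ne0$. The irreducible summands of $\pi_z$ correspond to the components of this graph.

Put $u=AB$, $v=AC$, $w=BC$. These are coordinates on the torus $T^3/\{\pm1\}$.

**Step 1: reducibility.** Four unit complex numbers sum to zero exactly when they cancel in pairs. Applying this to the $m_{\epsilon\eta}$ shows that $\pi_z$ is reducible exactly on the following six circles.

| circle | splitting |
|---|---|
| $A=B=\epsilon$ | $p_{-\epsilon}$ splits off |
| $AB=1,\ C=\eta$ | $q_{-\eta}$ splits off |
| $v=w=\kappa$, with $\kappa=\pm1$ | $\{p_+,q_\kappa\}$ and $\{p_-,q_{-\kappa}\}$ |

These circles meet only at the four points $z_{\epsilon\eta}=(\epsilon,\epsilon,\eta)$. There the summands are $\{p_\epsilon,q_\eta\}$, $\{p_{-\epsilon}\}$ and $\{q_{-\eta}\}$. At all other points of the circles there are exactly two summands.

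**Step 2: equivalences.** By the joint eigenvalues, a nonzero intertwiner between different points goes from some $\pi_z$ to $\pi_{-z}$, and it exchanges the lines $p_\epsilon$ and $q_\epsilon$. Note that
$$m_{\epsilon\eta}(-z)=-m_{-\epsilon,-\eta}(z).$$
After this exchange, we must therefore compare the weights $m_{\epsilon\eta}$ with the weights $-\overline{m_{-\eta,-\epsilon}}$, both taken at $z$. Their products around the 4-cycle are
$$h=m_{++}m_{--}\overline{m_{+-}m_{-+}}\qquad\text{and}\qquad\bar h.$$

Every basis vector is an endpoint of the edge $++$ or of the edge $--$. So any common summand forces $|m_{++}|=|m_{--}|$. If this holds, the two sets of weights have the same moduli. They are then related by a diagonal unitary exactly when $h$ is real. If $h$ is not real, both representations are irreducible and they are inequivalent.

Thus $\pi_z\cong\pi_{-z}$ when $|m_{++}|=|m_{--}|$ and $h\in\mathbb R$, and otherwise the two are disjoint. Direct expansion gives
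$$|m_{++}|^2-|m_{--}|^2=\operatorname{Re}(A+B+C+ABC)=\frac{(1+u)(1+v)(1+w)}{2ABC},$$
$$\frac{2m_{++}m_{--}}v=\bar u(\operatorname{Re}w+1)-(\operatorname{Re}v+1),\qquad\frac{2m_{+-}m_{-+}}v=\bar u(\operatorname{Re}w-1)-(\operatorname{Re}v-1).$$
The last two identities give $\operatorname{Im}h=\frac12\operatorname{Im}(u)\operatorname{Re}(v-w)$. Hence the gluing locus $G$ is the double cover of
$$G'=\{u=-1\}\ \cup\ \{v=w=-1\}\ \cup\ \{u=1,\,v=-1\}\ \cup\ \{u=1,\,w=-1\}.$$
By Lemma 4, Steps 1 and 2 determine $\mathcal B$.

**Step 3: the topology of $Y$.** The set $G'$ is a 2-torus attached at one point to a wedge of three circles. So $\chi(G')=-3$, $\chi(G)=-6$ and $\chi(Y)=3$.

The torus $\{AB=-1\}$ is connected, so $G$ is connected. This torus generates $H_2(G)$ and is primitive in $H_2(T^3)$, so Lemma 6 applies.

The cover $G\to G'$ is a connected restriction of $T^3\to T^3/\{\pm1\}$. Hence $\operatorname{coker}q_*=\mathbb Z/2$ maps isomorphically onto $H_1(T^3/\{\pm1\})/H_1(T^3)$. By the five lemma, $H_1(Y)\cong H_1(T^3/\{\pm1\})=\mathbb Z^3$. So the homology of $Y$ is free, with Betti numbers $1,3,6,1$.

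**Step 4: the cohomology of $\mathcal K$.** Apply Lemma 5 in the basis $p_\pm,q_\pm$. An element of a stalk of $\mathcal K$ assigns an integer rank to each irreducible summand. Total rank gives an exact sequence of sheaves
$$0\to\mathcal N\to\mathcal K\to\mathbb Z\to0.$$
The sheaf $\mathcal N$ is supported on the image $\Sigma\subset Y$ of the six circles. Since $\Sigma$ is a graph,
$$H^2(Y;\mathcal K)=\mathbb Z^6,\qquad H^3(Y;\mathcal K)=\mathbb Z.$$

The set $G$ meets the six circles exactly in the circle $v=w=-1$ and the two points $\pm(i,i,-i)$. Give $\Sigma$ the four vertices below. Stalk elements at these vertices with a common total rank $r$ have the following further coordinates.

* At $z_{++}$: the ranks $s_+,t_+$ on $p_-,q_-$.
* At $z_{--}$: the ranks $s_-,t_-$ on $p_+,q_+$.
* At $z_{+-}\sim z_{-+}$: the ranks $\alpha,\beta$ on $p_-,q_+$ at $z_{+-}$. These equal the ranks on $q_-,p_+$ at $z_{-+}$.
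* At $(i,i,-i)\sim(-i,-i,i)$: the rank $\gamma$ on $\{p_+,q_+\}$.

The graph $\Sigma$ has 13 open arcs, and $\mathcal N$ is constant of rank one on each. Comparing ranks at the two ends of each arc gives a map $\partial:\mathbb Z^8\to\mathbb Z^{13}$. Up to sign, its components are as follows.

| circle | components of $\partial$ | arcs |
|---|---|---|
| $A=B=1$ | $s_+-\alpha$ | 2 |
| $A=B=-1$ | $s_--\beta$ | 2 |
| $AB=1,\ C=1$ | $t_+-\alpha$ | 2 |
| $AB=1,\ C=-1$ | $t_--\beta$ | 2 |
| $v=w=1$ | $r-s_+-t_+-\gamma$ and $\gamma-s_--t_-$ | 2 each |
| $v=w=-1$ | $r-2\alpha-2\beta$ | 1 |

For the last row, the arc lifts to a half-circle from $z_{+-}$ to $z_{-+}$. The rank on $\{p_-,q_+\}$ is $\alpha+\beta$ at its start and $r-\alpha-\beta$ at its end.

The long exact cohomology sequence gives $H^0(Y;\mathcal K)=\ker\partial$ and
$$0\to\operatorname{coker}\partial\to H^1(Y;\mathcal K)\to H^1(Y;\mathbb Z)\to0.$$
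The first six distinct linear forms in the table define a surjection $\mathbb Z^8\to\mathbb Z^6$, and the seventh is their sum. Hence $\operatorname{coker}\partial=\mathbb Z^7$ and $H^1(Y;\mathcal K)=\mathbb Z^{10}$. Also $\ker\partial=\mathbb Z^2$, with coordinates $(\alpha,\beta)$.

The projections $\frac12(1-H_0)$ and $\frac12(1+H_0)$ in $\mathcal B$ give the sections $(\alpha,\beta)=(1,0)$ and $(0,1)$. So $d_3=0$, and Lemma 5 gives
$$K_0(\mathcal B)=\mathbb Z^{6+2}=\mathbb Z^8,\qquad K_1(\mathcal B)=\mathbb Z^{1+10}=\mathbb Z^{11}.$$

### 5.6. Zero field

Here $\mathcal B=C(X)$, where $X=\{(z,\lambda):\lambda\in\operatorname{spec}H(z)\}$ [1]. By [3], $H(z)$ has a multiple eigenvalue at exactly four points. At two of them it has two double eigenvalues. At the other two it has a triple eigenvalue. The latter points are $\pm(1,1,1)$, where the spectra are $\pm(-1,-1,-1,3)$.

The four ordered eigenvalues thus present $X$ as four copies of $T^3$ with eight identifications of pairs of points. The two triple points make $X$ connected. So $X$ is homotopy equivalent to a wedge of four 3-tori and $8-3=5$ circles. Therefore
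$$K_0(\mathcal B)=\mathbb Z^{1+4\cdot3}=\mathbb Z^{13},\qquad K_1(\mathcal B)=\mathbb Z^{4\cdot4+5}=\mathbb Z^{21}.$$
This completes the proof of Theorem C. ∎
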